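\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{prop}{section}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\newenvironment{psmallmatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{Rational spanning sets of cusp forms for Weil representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We construct cusp forms with explicit rational Fourier coefficients for the Weil representation of any finite quadratic module. In every weight $k \ge 3/2$, symmetric or antisymmetric, those of index at most $k/12$ span all cusp forms. In weight one we prove that the construction fails. We also determine the span of Williams' antisymmetric series in weight $5/2$, and we give an essentially sharp bound for the indices in his spanning theorem.
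\end{abstract}

\maketitle

\section{Introduction}

This note continues the work of Williams \cite{W} on the dual Weil representation $\rho^*$ of a finite quadratic module $(A,Q)$. The aim is to write down an explicit finite list of forms with rational Fourier coefficients that spans the cusp space $S_k(\rho^*)$, for as many weights $k$ as possible. A weight is called symmetric or antisymmetric according as the integer $k + \mathrm{sig}(A,Q)/2$ is even or odd. An \textbf{index} is a pair $(m,\beta)$ with $\beta \in A$ and $0 < m \in \Z - Q(\beta)$. For a cusp form $f = \sum c(n,\gamma) q^n \fe_{\gamma}$ and a Dirichlet character $\chi$ we put
$$L_{m,\beta}(f,\chi,s) = \sum_{\lambda=1}^{\infty} \frac{\chi(\lambda) c(\lambda^2 m,\lambda\beta)}{\lambda^s}.$$
Values of Dirichlet series are always understood by analytic continuation.

In antisymmetric weights $k \ge 5/2$, Williams constructs cusp forms $R_{k,m,\beta}$ with rational coefficients such that
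$$(f,R_{k,m,\beta}) = 2 \cdot \frac{\Gamma(k-1)}{(4\pi m)^{k-1}} L_{m,\beta}(f,1,2k-3).$$
(The argument is printed as $2k-1$ in Theorem 1.1 of \cite{W}; sections 3 and 4 there use $2k-3$.) His main theorem says that finitely many of them span $S_k(\rho^*)$ if $k \ge 3$. It gives no bound for the indices, and he expects it to be false in weight $5/2$. The analogous series in symmetric weights span for $k \ge 5/2$ by \cite{W1}, and the question is left open in \cite{W2} for $k \in \{3/2,2\}$. Other spanning sets are known in special cases. Skoruppa \cite{Sk1} treats Jacobi forms of scalar index by modular symbols, and M\"uller \cite{Mu} shows that theta series span in integral weights $k \ge 4$ under a local hypothesis. In integral weight, products of two Eisenstein series meet an obstruction from central $L$-values \cite{BG}, which Raum and Xia \cite{RX} remove by raising the level. We use twisting for the same purpose.

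Let $\ell$ be a prime not dividing $2|A|$, and let $X$ be the set of \emph{non-real} characters $\chi$ modulo $\ell$ with $\chi(-1) = (-1)^{k + \mathrm{sig}(A,Q)/2}$. For $k \ge 3/2$, $\chi \in X$ and $a \in (\Z/\ell\Z)^{\times}$ we define cusp forms by
$$(f,R^{\chi}_{k,m,\beta}) = 2 \cdot \frac{\Gamma(k-1)}{(4\pi m)^{k-1}} L_{m,\beta}(f,\overline{\chi},2k-2), \qquad R^{(a)}_{k,m,\beta} = \frac{1}{\ell-1} \sum_{\chi \in X} \overline{\chi}(a) R^{\chi}_{k,m,\beta}.$$
(We will see that the $L$-series is regular at this point.) We prove three theorems.

\begin{thm}\label{thm:span} Let $(A,Q)$ be a finite quadratic module and let $k \ge 3/2$ be a symmetric or antisymmetric weight. All $R^{(a)}_{k,m,\beta}$ have rational Fourier coefficients. Suppose that $\ell \nmid p^5 - p$ for every prime $p$ dividing $2|A|$, and if $k = 3/2$ suppose also that $\ell$ is sufficiently large in terms of $|A|$. Then the forms $R^{(a)}_{k,m,\beta}$ with $m \le k/12$ span $S_k(\rho^*)$.
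\end{thm}

\begin{thm}\label{thm:formula} Let $\Lambda$ be a positive-definite even lattice of rank $e$ with $\Lambda'/\Lambda = A$, let $k \ge 3/2$, and let $\chi \in X$ have Gauss sum $G(\chi)$. Represent $\beta,\gamma \in A$ by vectors of $\Lambda'$. For $n \in \Z - Q(\gamma)$ and $r \in \frac{1}{\ell}\Z - \langle \gamma,\beta \rangle$, consider the integral polynomial
$$\Psi(v,\lambda) = \ell \cdot \big( Q(v + \lambda\beta - \gamma) + m\lambda^2 - r\lambda + n \big)$$
on $\Lambda \oplus \Z$. Using the Haar measure of volume one on $(\Lambda \oplus \Z) \otimes \Z_p$, define $D(n,r,\gamma;w) = \prod_p D_p(w)$ by
\begin{align*}
D_p(w) &= (1 - \chi(p)p^{-w}) \sum_{j \ge 0} \chi(p)^j p^{j(1-w)} \mathrm{vol}\{ p^j \mid \Psi \} \qquad (p \ne \ell), \\
D_{\ell}(w) &= \frac{1}{\ell-1} \sum_{j \ge 0} \varphi(\ell^j) \ell^{-jw} \int_{\ell^j \| \Psi} \chi(\lambda) \overline{\chi}(\ell^{-j}\Psi) \, \mathrm{d}v \, \mathrm{d}\lambda.
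\end{align*}
Then
$$R^{\chi}_{k,m,\beta} = \sum_{\lambda \in \Z} \chi(\lambda) q^{m\lambda^2} \fe_{\lambda\beta} + C \sum_{\gamma \in A} \sum_{n > 0} \Big[ \sum_{r^2 \le 4mn} \Big( n - \frac{r^2}{4m} \Big)^{k-3/2} D\Big(n,r,\gamma;k-1-\frac{e}{2}\Big) \Big] q^n \fe_{\gamma},$$
where
$$C = \frac{(2\pi)^{k-1/2} G(\chi)}{i^{k+e/2}\, \Gamma(k-1/2) \sqrt{2m|A|}}.$$
The terms with $r^2 = 4mn$ are omitted if $k > 3/2$. If $k = 3/2$ they are included, with $0^0$ read as $1/2$.
\end{thm}

The sums over $r$ are finite, and no holomorphic projection is needed in any weight. Lemma \ref{lem:euler} expresses $D$ through Dirichlet $L$-functions and finitely many local factors. The third theorem concerns the original series of \cite{W}. Write $r_p = \dim_{\mathbb{F}_p} A/pA$.

\begin{thm}\label{thm:W} Let $k \ge 5/2$ be antisymmetric. The span of all $R_{k,m,\beta}$ is already generated by those with
$$m \le \frac{k}{12} \prod_{p: \; 2k-4 \le r_p \le 2k-2} (p+1).$$
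For $k \ge 3$ these forms therefore span $S_k(\rho^*)$. For $k = 5/2$ they span exactly the sum of the Hecke eigenspaces whose associated newform $F$, of weight $4$ and trivial character, satisfies $L(F,2) \ne 0$.
\end{thm}

In particular the counterexample in weight $5/2$ proposed in \cite{W} is a counterexample (Example \ref{ex:jacobi}). The bound $k/12$ is attained, and the factors $p+1$ cannot be dropped (Examples \ref{ex:sharp1} and \ref{ex:sharp2}).

Forms of weight $1/2$ are combinations of unary theta series (see \cite{Sk2}), so weight one is the only weight left without a formula. We do not obtain one. Instead we show that Theorem \ref{thm:span} does not extend to $k=1$, because the forms in question cannot all have algebraic coefficients.

Section 2 fixes notation. Section 3 proves Theorem \ref{thm:formula} and the rationality. Section 4 bounds the indices using Hecke operators at all primes, and section 5 finishes the proofs of Theorems \ref{thm:span} and \ref{thm:W}. Section 6 treats weight one.

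\section{Weil representations and cusp forms}

We use the conventions of \cite{W}. Write $\ee(x) = \exp(2\pi i x)$, $q = \ee(\tau)$ and $y = \mathrm{im}(\tau)$. The \textbf{dual Weil representation} of $\tilde\Gamma = \mathrm{Mp}_2(\Z)$ on $\C[A]$ is given by
$$\rho^*(T)\fe_{\gamma} = \ee(-Q(\gamma))\fe_{\gamma}, \qquad \rho^*(S)\fe_{\gamma} = \frac{\ee(\mathrm{sig}(A,Q)/8)}{\sqrt{|A|}} \sum_{\beta \in A} \ee(\langle \gamma,\beta \rangle) \fe_{\beta}.$$
The slash operator is $f|_k M = (c\tau+d)^{-k} \rho^*(M)^{-1} f(M\tau)$, and $\tilde\Gamma_{\infty} = \langle T,S^2 \rangle$. The scalar product $(f,g)$ is the integral of $\langle f,g \rangle y^{k}$ over $\mathrm{SL}_2(\Z) \backslash \mathbb{H}$ with respect to the hyperbolic measure. By McGraw \cite{Mc}, the space of modular forms of any weight has a basis with rational coefficients, so $\mathrm{Aut}(\C)$ acts on it coefficientwise.

Every $(A,Q)$ is realized by a positive-definite even lattice. We fix one, $\Lambda$, of rank $e$, and put
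$$K = k + e/2 \in \Z, \qquad N = 4|A|^2, \qquad \Delta = \begin{cases} (-1)^{e/2}|A| : & e \text{ even}; \\ (-1)^{(e-1)/2}\, 2|A| : & e \text{ odd}. \end{cases}$$
For $d \in \Q^{\times}$, $\chi_d$ is the primitive character attached to $\Q(\sqrt d)$. A superscript as in $L^{(N)}$ means that the Euler factors at primes dividing $N$ are removed.

Let $\Theta_{\Lambda,\gamma}(\tau,z) = \sum_{x \in \gamma + \Lambda} q^{Q(x)} \ee(\langle x,z \rangle)$. The \textbf{theta decomposition} $f \mapsto \sum_{\gamma} f_{\gamma} \Theta_{\Lambda,\gamma}$ is injective on functions $\mathbb{H} \to \C[A]$, and it turns $|_k$ into the slash operator for Jacobi forms of weight $K$ and index $\Lambda$. For squarefree $P$, let $S_k(P,\rho^*)$ be the space of cusp forms for the restriction of $\rho^*$ to the preimage of $\Gamma_0(P)$. It corresponds to the space of Jacobi cusp forms for $\Gamma_0(P)$. The Sturm bound takes its usual form.

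\begin{lem}\label{lem:sturm} If the coefficients of $f \in S_k(P,\rho^*)$ vanish at all indices with $m \le \frac{k}{12} \prod_{p | P}(p+1)$, then $f = 0$.
\end{lem}
\begin{proof} Put $j = \prod_{p|P}(p+1)$. The function $|\eta|^{-2kj} \prod_{M \in \Gamma_0(P) \backslash \mathrm{SL}_2(\Z)} \| f|_k M \|$ is $\mathrm{SL}_2(\Z)$-invariant and tends to $0$ as $y \to \infty$, so it attains its maximum. If $f \ne 0$ then its logarithm is subharmonic and not constant, which contradicts the maximum principle.
\end{proof}

We identify a cusp form with its coefficient function $c$ on the set of indices. On arbitrary functions on that set, define
$$U_d c(m,\beta) = c(d^2m,d\beta), \qquad V_d c(m,\beta) = \sum_{(d^2m',d\beta') = (m,\beta)} c(m',\beta'),$$
where $(m',\beta')$ runs through indices. Both are completely multiplicative in $d$, and $U_d$ commutes with $V_{d'}$ if $\gcd(d,d') = 1$. We call an operator \textbf{triangular} if its value at $(m,\beta)$ involves only $c(m,\beta)$ and the finitely many $c(m',\beta')$ with $m' < m$.

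\section{Twisted Poincar\'e series with rational coefficients}

Fix $k \ge 3/2$, an index $(m,\beta)$ and $\chi \in X$, and put $\kappa = k - 1/2$. We obtain $R^{\chi}_{k,m,\beta}$ from a twisted Eisenstein series of weight $\kappa$. In the range of convergence such series were computed, and their rationality proved, by Schwagenscheidt \cite{Sch} using the method of Bruinier and Kuss \cite{BK}. We follow the same method. The reason for taking $\chi$ non-real is that the series then remains holomorphic down to weight one.

Give $(\Lambda \otimes \Q) \oplus \Q$ the quadratic form $Q(v,t) = Q(v) + mt^2$. It contains the even lattice
$$\Lambda_1 = \{ (v + \lambda\beta,\lambda) : \; v \in \Lambda, \; \lambda \in \Z \},$$
which is the lattice $\Lambda_{m,\beta}$ of \cite{W}. Let $\Lambda_2$ be the sublattice where $\ell \mid \lambda$. Its determinant is $d_0 = 2m\ell^2|A|$, and its dual consists of the vectors $(\gamma,r/2m)$ with $\gamma \in \Lambda'$ and $r \in \frac{1}{\ell}\Z - \langle \gamma,\beta \rangle$. For $F : \mathbb{H} \to \C[\Lambda_2'/\Lambda_2]$ define
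$$\mathcal{C}F = \sum_{\gamma \in A} \; \sum_{r \in \frac{1}{\ell}\Z - \langle \gamma,\beta \rangle} F_{(\gamma,r/2m)} \, q^{r^2/4m} \fe_{\gamma}.$$
Under the theta decomposition, $\mathcal{C}$ restricts the variable $z$ to $\Lambda \otimes \C$. Therefore $\mathcal{C}(F|_{\kappa}M) = (\mathcal{C}F)|_k M$.

The vector $\mathfrak{v} = \sum_{a \bmod \ell} \chi(a) \fe_{(a\beta,a)}$ is fixed by $\tilde\Gamma_{\infty}$ in weight $\kappa$, because $\chi(-1) = (-1)^K$. Define the \textbf{twisted Eisenstein series}
$$E_{\chi}(\tau,s) = \sum_{M \in \tilde\Gamma_{\infty} \backslash \tilde\Gamma} (y^s \mathfrak{v}) |_{\kappa} M.$$
By the general theory of Eisenstein series it continues meromorphically in $s$, with moderate growth locally uniformly away from its poles. We need the classical integral
$$I(\nu,y,s) = y^s \int_{-\infty}^{\infty} (t+iy)^{-\kappa} |t+iy|^{-2s} \ee(-\nu t) \, \mathrm{d}t.$$
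For $\nu \ne 0$ it is entire in $s$. Its value at $s=0$ is $(-2\pi i)^{\kappa} \Gamma(\kappa)^{-1} \nu^{\kappa-1} \exp(-2\pi\nu y)$ if $\nu > 0$, and zero if $\nu < 0$. Moreover
$$I(0,y,s) = 2^{2-\kappa-2s} \pi (-i)^{\kappa} \frac{\Gamma(\kappa+2s-1)}{\Gamma(s)\Gamma(\kappa+s)} y^{1-\kappa-s},$$
which at $s=0$ equals $0$ if $\kappa > 1$ and $-\pi i$ if $\kappa = 1$.

In the next two lemmas, $n,r,\gamma$ are as in Theorem \ref{thm:formula} with $n$ of either sign. We put $x_0 = (\gamma,r/2m)$ and $\nu = n - r^2/4m$. As a function of $x = (v+\lambda\beta,\lambda) \in \Lambda_1$, we then have $\Psi = \ell (Q(x-x_0) + \nu)$.

\begin{lem}\label{lem:fourier} The coefficient of $\ee(\nu \, \mathrm{re}(\tau)) \fe_{x_0}$ in $E_{\chi}(\tau,s) - y^s\mathfrak{v}$ is
$$\frac{\ee(-(e+1)/8) \, G(\chi)}{\sqrt{2m|A|}} \, I(\nu,y,s) \, D(n,r,\gamma;w), \qquad w = k - 1 - e/2 + 2s.$$
\end{lem}
\begin{proof} Let $\mathrm{re}(s)$ be large. For $M = \begin{psmallmatrix} a & b \\ c & d \end{psmallmatrix}$ with $c > 0$ and the principal branch of $\sqrt{c\tau+d}$, Shintani's formula (\cite{Br}, Proposition 1.1) gives the $x_0$-component of $\rho^*(M)^{-1}\mathfrak{v}$ as
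$$\frac{\ee(-(e+1)/8)}{c^{(e+1)/2}\sqrt{d_0}} \sum_{x \in \Lambda_1/c\Lambda_2} \chi(\lambda) \, \ee\Big( \frac{aQ(x) - \langle x,x_0 \rangle + dQ(x_0)}{c} \Big).$$
By Poisson summation, the coefficient we want is $I(\nu,y,s)$ times the sum of these numbers weighted by $c^{-\kappa-2s}\ee(\nu d/c)$, over $c \ge 1$ and $d \in (\Z/c\Z)^{\times}$. Choose $d$ prime to $\ell c$ and substitute $x \mapsto dx$. The product of $\ee(\nu d/c)$ and the summand becomes $\chi(d\lambda)\ee(d\Psi(x)/\ell c)$. Now average over the choices of $d$ modulo $\ell c$. Since $\Lambda_1/c\Lambda_2$ has $\ell c^{e+1}$ elements, it remains to show that
$$\sum_{c \ge 1} c^{-w} \frac{\varphi(c)}{\varphi(\ell c)} \sum_{d \in (\Z/\ell c\Z)^{\times}} \operatorname*{avg}_{x} \; \chi(d\lambda) \, \ee\Big( \frac{d\Psi(x)}{\ell c} \Big) = G(\chi) \prod_p D_p(w).$$
Write $c = \ell^j c'$ with $\ell \nmid c'$, and $d = c'd_1 + \ell^{j+1}d_2$. This splits off a factor $\chi(c')$. The sum over $d_1$ is $\ell^j G(\chi) \overline{\chi}(\ell^{-j}\Psi)$ if $\ell^j \| \Psi$ and zero otherwise, and $\ell^j \varphi(c)/\varphi(\ell c) = \varphi(\ell^j)/(\ell-1)$. The sum over $d_2$ is the Ramanujan sum $\sum_{t | \gcd(c',\Psi)} \mu(c'/t)t$. The average over $x$ factors by the Chinese remainder theorem, and the identity follows.
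\end{proof}

\begin{lem}\label{lem:euler} Put $u = w + (e+1)/2$ and $n_0 = 2d_0\nu \in \Z$. Let $\mathfrak{d} = (-1)^{(e+1)/2}d_0$ if $e$ is odd and $\mathfrak{d} = (-1)^{e/2+1}n_0$ if $e$ is even.

(i) If $\nu \ne 0$, then $D_p$ is a polynomial in $p^{-w}$ of degree at most $1 + 2v_p(\ell n_0)$. With $J = 2d_0n_0$,
$$\prod_{p \nmid J} D_p = \frac{1}{L^{(J)}(u,\chi\chi_{\mathfrak{d}})} \quad (e \text{ odd}), \qquad \prod_{p \nmid J} D_p = \frac{L^{(J)}(u-1/2,\chi\chi_{\mathfrak{d}})}{L^{(J)}(2u-1,\chi^2)} \quad (e \text{ even}).$$

(ii) If $\nu = 0$, then each $D_p$ converges for $\mathrm{re}(u) > 1$. With $J = 2d_0$,
$$\prod_{p \nmid J} D_p = \frac{L^{(J)}(u-1,\chi\chi_{\mathfrak{d}})}{L^{(J)}(u,\chi\chi_{\mathfrak{d}})} \quad (e \text{ odd}), \qquad \prod_{p \nmid J} D_p = \frac{L^{(J)}(2u-2,\chi^2)}{L^{(J)}(2u-1,\chi^2)} \quad (e \text{ even}).$$
\end{lem}
\begin{proof} (i) Let $g = v_p(\ell n_0)$. The derivative of $\Psi$ at $x$ along $d_0(x-x_0) \in \Lambda_1$ is $2d_0\Psi(x) - \ell n_0$. So the gradient has valuation at most $g$ wherever $p^{g+1} \mid \Psi$. By Hensel's lemma, $\Psi$ maps each class modulo $p^{g+1}$ in this set uniformly onto a coset of some $p^j\Z_p$ with $j \le 2g+1$. This gives the bound on the degree, also for $p = \ell$ since $\chi$ is nontrivial. For $p \nmid J$, counting the solutions of $Q(x) = -\nu$ over $\mathbb{F}_p$ gives $D_p = 1 - \chi\chi_{\mathfrak{d}}(p)p^{-u}$ if $e$ is odd and $D_p = 1 + \chi\chi_{\mathfrak{d}}(p)p^{1/2-u}$ if $e$ is even.

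(ii) By the previous proof, the coefficient of $p^{-jw}$ in $D_p$ is a sum of $O(p^j)$ normalized Gauss sums in $e+1$ variables, each of size $O(p^{-j(e+1)/2})$. This gives the convergence. If $p \nmid J$, evaluating the Gauss sums gives $D_p = \sum_j \varphi(p^j) \chi\chi_{\mathfrak{d}}(p)^j p^{-ju}$ for odd $e$ and $D_p = \sum_{j \text{ even}} \varphi(p^j) \chi(p)^j p^{-ju}$ for even $e$. These are the stated Euler factors.
\end{proof}

\begin{lem}\label{lem:hol} $E_{\chi}(\tau,s)$ is regular at $s=0$, and $E_{\chi}(\tau) = E_{\chi}(\tau,0)$ is a holomorphic modular form. The coefficient of $q^{\nu}\fe_{x_0}$ in $E_{\chi} - \mathfrak{v}$ is $C\nu^{k-3/2}D(n,r,\gamma;k-1-e/2)$, with the convention of Theorem \ref{thm:formula} for $\nu = 0$. For $\sigma \in \mathrm{Aut}(\C)$ we have $E_{\chi}^{\sigma} = E_{\chi^{\sigma}}$.
\end{lem}
\begin{proof} Here $u = \kappa + 2s$. The characters $\chi\chi_{\mathfrak{d}}$ and $\chi^2$ are nontrivial, so their $L$-functions are entire and do not vanish on $[1,\infty)$. By Lemma \ref{lem:euler}, $D$ is therefore regular at $s=0$, except possibly when $\nu = 0$ and $\kappa = 1$. If there were a pole in that case, the leading Laurent coefficient of $E_{\chi}(\tau,s)$ would be a nonzero constant vector that is modular of weight one, which is impossible. The first two claims now follow from the values of $I(\nu,y,0)$.

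For nonzero quantities depending on $\chi$, write $a \sim b$ if $(a/b)(\chi)^{\sigma} = (a/b)(\chi^{\sigma})$ for all $\sigma$. Let $\psi$ be the primitive character inducing $\chi\chi_{\mathfrak{d}}$. The Galois action on Gauss sums gives $G(\psi) \sim G(\chi)\sqrt{\mathfrak{d}}$ and $G(\chi^2) \sim G(\chi)^2$. If $\xi$ is primitive, $j \ge 1$ and $\xi(-1) = (-1)^j$, then the formula in terms of generalized Bernoulli numbers gives $L(j,\xi) \sim (\pi i)^j G(\xi)$.

Let $\nu > 0$. Since $k-1-e/2$ is an integer, each single factor $D_p$ is Galois equivariant. If $e$ is odd, then $\psi(-1) = (-1)^{\kappa}$ and
$$\frac{C\nu^{k-3/2}}{L(\kappa,\psi)} \sim \frac{i^{-K}\pi^{\kappa}G(\chi)}{\sqrt{|\mathfrak{d}|} \, (\pi i)^{\kappa} G(\chi) \sqrt{\mathfrak{d}}} \sim i^{-K-\kappa-(e+1)/2} = \pm 1.$$
If $e$ is even, then $\psi(-1) = (-1)^{k-1}$ and $C\nu^{k-3/2} \sim i^{-K}\pi^{k-1}G(\chi)\sqrt{|\mathfrak{d}|}$, so
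$$C\nu^{k-3/2} \frac{L(k-1,\psi)}{L(2k-2,\chi^2)} \sim i^{-K+k-1} \sqrt{|\mathfrak{d}|}\sqrt{\mathfrak{d}} \sim i^{-K+k+e/2} = 1.$$
Hence $E_{\chi}^{\sigma} - E_{\chi^{\sigma}}$ is constant. By McGraw's theorem it is modular of weight $\kappa > 0$, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula} and of the rationality in Theorem \ref{thm:span}] We have $\mathcal{C}\mathfrak{v} = \sum_{\lambda \in \Z} \chi(\lambda) q^{m\lambda^2}\fe_{\lambda\beta}$, and $\mathcal{C}E_{\chi}(\cdot,s)$ is the Poincar\'e series with seed $y^s\mathcal{C}\mathfrak{v}$. For a cusp form $f$ and large $\mathrm{re}(s)$, unfolding gives
\begin{equation}\label{eq:unfold} \big( f,\mathcal{C}E_{\chi}(\cdot,\overline{s}) \big) = 2 \cdot \frac{\Gamma(k-1+s)}{(4\pi m)^{k-1+s}} L_{m,\beta}(f,\overline{\chi},2k-2+2s). \end{equation}
Both sides continue meromorphically and are regular at $s=0$. So the modular form $\mathcal{C}E_{\chi}$ has the scalar products required of $R^{\chi}_{k,m,\beta}$.

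It is also a cusp form. This is clear for $k > 3/2$. For $k = 3/2$ we must consider $n=r=0$. Since $\ell \nmid |A|$, a translation of $v$ over $\Z_{\ell}$ turns $\Psi$ into $\ell(Q(v) + m\lambda^2)$. Scaling $(v,\lambda)$ by a unit $a$ multiplies every integral in $D_{\ell}$ by $\overline{\chi}(a)$, so $D_{\ell} = 0$.

Thus $R^{\chi}_{k,m,\beta} = \mathcal{C}E_{\chi}$, which is the formula of Theorem \ref{thm:formula}. By Lemma \ref{lem:hol}, each $R^{(a)}_{k,m,\beta}$ is fixed by $\mathrm{Aut}(\C)$.
\end{proof}

\begin{ex} Take $A = \Z/4\Z$ with $Q(x) = -x^2/8$. Then $S_{3/2}(\rho^*)$ is spanned by $f = \eta^3(\fe_1 - \fe_3)$, with $(f,f) = \sqrt2/6$ and $c(\lambda^2/8,\lambda) = \lambda$ for odd $\lambda$. The definition gives $R^{\chi}_{3/2,1/8,1} = 12(1-\chi(2))L(0,\chi)f$. For $\ell = 5$ and $\chi(2) = i$ the factor is $(48-24i)/5$. In Theorem \ref{thm:formula}, the coefficient of $q^{1/8}\fe_1$ comes from the first sum and from $r = 1/4$, $1/20$, $-3/20$. It equals
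$$1 + \frac{3-4i}{5} + (4-2i) + (4-2i) = \frac{48-24i}{5}.$$
\end{ex}

\section{Hecke operators and a bound for the indices}

We will turn the numbers $L_{m,\beta}(f,\chi,s)$ into the coefficients of a cusp form by a triangular operator, and then apply Lemma \ref{lem:sturm}. This needs Hecke operators at all primes. We build them by raising the index (\cite{EZ}, section 4) and projecting back, as Bouchard, Creutzig and Joshi do in level one \cite{BCJ}.

\begin{lem}\label{lem:hecke} For $h \ge 1$, the space $S_k(P,\rho^*)$ is preserved by
$$T_hc(m,\gamma) = h^{-e} \sum_{x \in (\gamma+\Lambda)/h\Lambda} \; \sum_{\substack{a | \gcd(h^2,\,m+Q(x)) \\ \gcd(a,P) = 1}} a^{K-1} c\Big( \frac{h^2m}{a^2},\frac{hx}{a} \Big),$$
where terms with $hx/a \notin \Lambda'$ are zero. In particular it is preserved by $T_p = U_p$ for $p \mid P$.
\end{lem}
\begin{proof} Let $\phi = \sum_{x \in \Lambda'} \sum_m c(m,x) q^{m+Q(x)} \ee(\langle x,z \rangle)$ be the associated Jacobi form. Summing over the cosets that define the classical operator $T(h^2)$ on $\Gamma_0(P)$, rescaled to determinant one, gives
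$$\sum_{\substack{ad = h^2 \\ \gcd(a,P) = 1}} \frac{a^{K-1}}{d} \sum_{b \bmod d} \phi\Big( \frac{a\tau+b}{d},\frac{az}{h} \Big).$$
This is a Jacobi cusp form for $\Gamma_0(P)$ of index $h\Lambda$. Its coefficient of $q^{m+Q(x)}\ee(\langle x,z \rangle)$, for $x \in h^{-1}\Lambda'$, is the inner sum in the statement. Finally, the map $\C[h^{-1}\Lambda'/h\Lambda] \to \C[A]$ that sends $\fe_x$ to $\fe_{x+\Lambda}$ if $x \in \Lambda'$, and to $0$ otherwise, intertwines the Weil representations.
\end{proof}

The next identity is a local analogue of the expression of the Fourier--Jacobi coefficients of Siegel Eisenstein series through Jacobi Eisenstein series \cite{Boe}. Generating series of Hecke operators also appear in the doubling argument of \cite{Mu}.

\begin{lem}\label{lem:ldu} For a prime $p \nmid P$, as formal power series in $Y$,
$$(1 - p^{K-2}Y) \sum_{j \ge 0} T_{p^j}Y^j = (1 - p^{2k-2}YV_p)^{-1} \, B_p(Y) \, (1 - YU_p)^{-1}.$$
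Here $B_p(Y)$ multiplies $c(m,\gamma)$ by a polynomial $b_p(m,\gamma;Y)$, which is a product of at most two factors of the form
$$1 \pm p^{k-2+(r_p+i)/2}\, Y, \qquad i \in \{0,1,2\}.$$
The operator $B_p$ commutes with $U_d$ and $V_d$ for $p \nmid d$. If $p \nmid N$ and $m$ is a $p$-adic unit, then $b_p = 1 - \chi_{\Delta}(p)p^{k-2}Y$ for even $e$ and $b_p = 1 + \chi_{-\Delta m}(p)p^{k-3/2}Y$ for odd $e$.
\end{lem}
\begin{proof} Let $\delta_j(m,\gamma)$ be the proportion of $x \in \gamma+\Lambda$ with $p^j \mid m+Q(x)$, viewed also as a multiplication operator. Put $Z = p^{K-2}Y$, $\hat U = YU_p$, $\hat V = p^{2k-2}YV_p$ and $\mathcal{D} = \sum_j \delta_j (pZ)^j$.

In $T_{p^j}$, the terms with $a = p^{j-i}$, $0 \le i \le j$, give $p^{(j-i)(K-1)}\delta_{j-i}U_p^i$. In the terms with $a = p^{j+i}$, $1 \le i \le j$, we must have $x = p^ix'$ with $x' \in \Lambda'$ and $p^{j-i} \mid p^{-2i}m + Q(x')$. Each coset $p^i(\gamma'+\Lambda)$ with $p^i\gamma' = \gamma$ has density $p^{-ie}$ in $\gamma+\Lambda$. So these terms give $p^{(j-i)(K-1)+i(2k-2)}V_p^i\delta_{j-i}$. Altogether
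$$\sum_j T_{p^j}Y^j = \mathcal{D}(1-\hat U)^{-1} + (1-\hat V)^{-1}\mathcal{D} - \mathcal{D} = (1-\hat V)^{-1} \big( \mathcal{D} - \hat V\mathcal{D}\hat U \big) (1-\hat U)^{-1}.$$
The operator $\hat V\mathcal{D}\hat U$ is again a multiplication operator. By the same substitution $x = px'$, it is the part of $\mathcal{D}$ that comes from $j \ge 2$ and $x \in p\Lambda'$.

The zeros of $\Phi(v) = m + Q(\gamma+v)$ on $\Lambda/p\Lambda$ with $\gamma+v \in p\Lambda'$ are exactly its singular zeros. Let $\sigma$ be their proportion in $\Lambda/p\Lambda$. Applying Hensel's lemma to the other zeros gives
$$b_p = (1-Z)\Big( 1 + p\sigma Z + \frac{p(\delta_1-\sigma)Z}{1-Z} \Big) = 1 + (p\delta_1-1)Z - p\sigma Z^2.$$
This is unchanged by $(m,\gamma) \mapsto (d^2m,d\gamma)$ for $p \nmid d$, which proves the commutation.

The bilinear form on $\Lambda/p\Lambda$ has rank $\varrho = e - r_p$. Put $W = p^{-\varrho/2}Z = p^{k-2+r_p/2}Y$. After a translation, $\Phi$ is the sum of a nondegenerate quadratic form in $\varrho$ variables and a polynomial $\Phi_1$ on the radical. As a function $\Phi_1$ is affine, even if $p=2$. The standard point counts on quadrics give the following cases.
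\begin{itemize}
\item If $\Phi_1$ is not constant, then $\delta_1 = 1/p$ and $\sigma \in \{0,p^{-\varrho-1}\}$. So $b_p$ is $1$ or $1-W^2$.
\item If $\Phi_1$ is a nonzero constant, then $\sigma = 0$. Here $b_p = 1 \pm W$ for even $\varrho$, and $b_p = 1 \pm p^{1/2}W$ for odd $\varrho$.
\item If $\Phi_1$ vanishes and $\varrho$ is odd, then $p$ is odd, $\delta_1 = 1/p$ and $\sigma = p^{-\varrho}$. So $b_p = 1-pW^2$.
\item If $\Phi_1$ vanishes and $\varrho$ is even, then $p\delta_1-1 = \pm(p-1)p^{-\varrho/2}$. Either $\sigma = p^{-\varrho}$ and $b_p = (1 \mp W)(1 \pm pW)$, or $p=2$, $\sigma = 0$ and $b_p = 1 \pm W$.
\end{itemize}
The last claim of the lemma is the second case with $\varrho = e$, where the sign is given by the usual Legendre symbol.
\end{proof}

From now on we treat the two families together. We consider pairs $(\chi,s_0)$ of two types:
\begin{itemize}
\item[(I)] $k \ge 5/2$ is antisymmetric, $\chi = 1$ and $s_0 = 2k-3$;
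\item[(II)] $k \ge 3/2$, $\chi \in X$ and $s_0 = 2k-2$.
\end{itemize}
Put $Y_p = \chi(p)p^{-s}$, and write $L(f,\chi,s) = \prod_p (1-Y_pU_p)^{-1}f$ for the function $(m,\beta) \mapsto L_{m,\beta}(f,\chi,s)$. Its values are meromorphic and regular at $s_0$, by sections 3 and 4 of \cite{W} in type (I) and by \eqref{eq:unfold} in type (II). If $e$ is even then $s_0 \ge k$. If $e$ is odd then
\begin{equation}\label{eq:dirichlet} L(s-k+3/2,\chi\chi_{-\Delta m}) \text{ is regular and nonzero at } s = s_0. \end{equation}
Indeed $s_0-k+3/2 \ge 1$, with equality only in two cases. In type (II) with $k=3/2$, the character is non-real. In type (I) with $k=5/2$, we have $e \equiv 1 \bmod 4$ and so $-\Delta m < 0$.

\begin{prop}\label{prop:bound} Let $(\chi,s_0)$ be of type (I) or (II). Let $P$ be the product of the primes with $\chi(p) = \pm 1$ and $2s_0-2k+2 \le r_p \le 2s_0-2k+4$. If $f \in S_k(\rho^*)$ and $L_{m,\beta}(f,\chi,s_0) = 0$ for all indices with $m \le \frac{k}{12}\prod_{p|P}(p+1)$, then $L_{m,\beta}(f,\chi,s_0) = 0$ for all indices.
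\end{prop}
\begin{proof} Note that $P$ divides $|A|$, since $2s_0-2k+2 \ge 1$. Define
$$\mathcal{V}(s) = \prod_{p \nmid P} (1-p^{2k-2}Y_pV_p)^{-1}, \qquad \mathcal{B}(s) = \prod_{p \nmid P} B_p(Y_p), \qquad g_s = \mathcal{V}(s)\mathcal{B}(s)L(f,\chi,s).$$
The operator $\mathcal{V}(s)$ is triangular, with entire entries and with ones on the diagonal. The operator $\mathcal{B}(s)$ is diagonal. Apart from finitely many Euler factors, which are replaced by $b_p(m,\beta;Y_p)$ or omitted, its entry at $(m,\beta)$ is
$$\frac{1}{L(s-k+2,\chi\chi_{\Delta})} \quad (e \text{ even}), \qquad \frac{L(s-k+3/2,\chi\chi_{-\Delta m})}{L(2s-2k+3,\chi^2)} \quad (e \text{ odd}).$$
By Lemma \ref{lem:ldu}, a factor $b_p$ can vanish at $s_0$ only if $\chi(p) = \pm 1$ and $s_0 = k-2+(r_p+i)/2$ for some $i \in \{0,1,2\}$. This means $p \mid P$. Together with \eqref{eq:dirichlet}, it follows that every diagonal entry of $\mathcal{B}(s)$ is regular and nonzero at $s_0$.

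Operators belonging to different primes commute, so Lemma \ref{lem:ldu} gives
$$g_s = \prod_{p \nmid P} \Big[ (1-p^{K-2}Y_p) \sum_j T_{p^j}Y_p^j \Big] \prod_{p | P} (1-Y_pU_p)^{-1} f.$$
By Lemma \ref{lem:hecke} this is a Dirichlet series with coefficients in $S_k(P,\rho^*)$. That space is finite-dimensional, so it is cut out by linear relations each of which involves finitely many indices. These relations hold for $g_s$ when $\mathrm{re}(s)$ is large, and hence at $s_0$. Thus $g_{s_0} \in S_k(P,\rho^*)$.

By hypothesis and triangularity, the coefficients of $g_{s_0}$ vanish in the range of Lemma \ref{lem:sturm}. So $g_{s_0} = 0$. Since $\mathcal{V}(s_0)\mathcal{B}(s_0)$ is invertible, $L(f,\chi,s_0) = 0$.
\end{proof}

\section{Spanning sets and central $L$-values}

It remains to decide when $L(f,\chi,s_0)$ vanishes identically. For this only the primes $p \nmid N$ matter. Let $G_p$ multiply $c(m,\beta)$ by $\big( \frac{-\Delta m}{p} \big)p^{k-3/2}$ if $e$ is odd, and by $-\big( \frac{\Delta m^2}{p} \big)p^{k-1}$ if $e$ is even. Then
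$$\mathcal{T}_p = U_p + G_p + p^{2k-2}V_p$$
differs from $T_p = U_p + p^{K-1}\delta_1 + p^{2k-2}V_p$ by a constant, so it preserves $S_k(\rho^*)$. Up to normalization it is the Hecke operator of Bruinier and Stein \cite{BS}.

We recall how these operators compare with the classical ones. Matrices with $N \mid b,c$ act in the Weil representation by a character times a permutation (\cite{Bo}, Theorem 5.4). Consequently the functions $g_{\gamma}(\tau) = f_{\gamma}(N\tau)$ lie in $S_k(\Gamma_1(N^2))$, and the diamond operators satisfy $\langle d \rangle g_{d\gamma} = \omega(d)g_{\gamma}$. Here $\omega = \chi_{\Delta}$ for even $e$, and $\omega = \chi_{\Delta}\chi_{-4}^{k+1/2}$ for odd $e$, with the multiplier of \cite{Sh}. Comparing coefficients, $\mathcal{T}_p$ acts on every $g_{\gamma}$ as
\begin{equation}\label{eq:scalar} \omega(p)\langle p \rangle^{-1}T(p^2) \quad (e \text{ odd}), \qquad \omega(p)\big( \langle p \rangle^{-1}T(p^2) - p^{k-1} \big) \quad (e \text{ even}). \end{equation}
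So the $\mathcal{T}_p$ commute and are self-adjoint, and $S_k(\rho^*)$ is the orthogonal sum of their common eigenspaces. These are the \textbf{Hecke eigenspaces} of Theorem \ref{thm:W}.

Put $\epsilon_p = 1$ for odd $e$ and $\epsilon_p = 1 - \chi_{\Delta}(p)p^{k-1}Y_p$ for even $e$. To an eigenspace with eigenvalues $t = (t_p)$ we attach
$$\mathcal{L}_t(\chi,s) = \prod_{p \nmid N} \epsilon_p^{-1} \big( 1 - t_pY_p + p^{2k-2}Y_p^2 \big)^{-1}.$$
By \eqref{eq:scalar} there are three possibilities.
\begin{itemize}
\item[(a)] The weight is integral. Then $\mathcal{L}_t(\chi,s) = L^{(N)}(s-k+1,\Ad F \otimes \chi\chi_{\Delta})$ for a newform $F$ of weight $k$.
\item[(b)] The weight is half-integral and the $g_{\gamma}$ are orthogonal to unary theta series, which is automatic for $k \ge 5/2$. An eigenform with character $\xi$ then has the eigenvalues of a cuspidal newform of weight $2k-1$ and character $\xi^2$ \cite{Sh,Ci}. Twisting by $\omega\overline{\xi}$ gives a newform $F$ with trivial character and eigenvalues $t_p$, whose level divides a power of $N$. We call it the \textbf{associated newform}. Here $\mathcal{L}_t(\chi,s) = L^{(N)}(F \otimes \chi,s)$.
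\item[(c)] The weight is $3/2$ and the eigenvalues come from a series $\sum_n \xi(n)nq^{dn^2}$, which has character $\xi\chi_{-d}$ and $T(p^2)$-eigenvalue $\xi(p)(p+1)$. Then $t_p = \psi(p)(p+1)$ with $\psi = \chi_{-\Delta d}$, and $\psi(-1) = -(-1)^K$. Here $\mathcal{L}_t(\chi,s) = L^{(N)}(s,\chi\psi)L^{(N)}(s-1,\chi\psi)$.
\end{itemize}

The Euler product below goes back to Shimura \cite{Sh}; see Metzler \cite{Me} for the vector-valued case. Since $U_pV_p = 1$ and $U_pG_p = 0$, an eigenform $f$ satisfies $U_p^{j+1}f = t_pU_p^jf - p^{2k-2}U_p^{j-1}f$ for $j \ge 1$. Therefore
$$(1 - t_pY + p^{2k-2}Y^2)(1-YU_p)^{-1}f = (1 - YG_p - p^{2k-2}YV_p)f.$$
Decompose an arbitrary cusp form as $f = \sum_t f_t$ along the eigenspaces. Multiplying over $p \nmid N$ gives
\begin{equation}\label{eq:product} \prod_{p | N}(1-Y_pU_p) \, L(f,\chi,s) = \mathcal{A}(s) \sum_t \mathcal{L}_t(\chi,s)f_t, \qquad \mathcal{A}(s) = \prod_{p \nmid N} \epsilon_p \big( 1 - Y_pG_p - p^{2k-2}Y_pV_p \big). \end{equation}
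Everything so far in this section holds for all $k \ge 1$.

\begin{lem}\label{lem:vanish} Let $(\chi,s_0)$ be of type (I) or (II), and suppose that $L(f,\chi,s_0)$ vanishes at all indices. Then $f_t = 0$ unless $\mathcal{L}_t(\chi,s)$ has a zero at $s_0$. Such a zero can occur only for $k=5/2$ in type (I) and for $k=3/2$ in type (II).
\end{lem}
\begin{proof} The operator $\mathcal{A}(s)$ is triangular. Each entry in its row $(m,\beta)$ is a Dirichlet polynomial times
$$L(s-k+3/2,\chi\chi_{-\Delta m})^{-1} \quad (e \text{ odd}), \qquad L(2s-2k+2,\chi^2)^{-1} \quad (e \text{ even}),$$
with the Euler factors at the primes dividing $N$ or $m$ removed. On the diagonal, the Dirichlet polynomial is a product of factors $\epsilon_p$. Using \eqref{eq:dirichlet} for odd $e$ and $s_0 \ge k$ for even $e$, we see that $\mathcal{A}(s)$ and its inverse are regular at $s_0$. By \eqref{eq:product}, $\sum_t \mathcal{L}_t(\chi,s)f_t$ tends to $0$ as $s \to s_0$. The first claim follows because the nonzero $f_t$ are linearly independent.

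In case (a) we have $s_0-k+1 \ge 1$. By Gelbart and Jacquet \cite{GJ}, the twisted adjoint $L$-function is a product of $L$-functions of unitary cuspidal representations of groups $\mathrm{GL}_n$. These have no zeros with real part at least $1$, by Jacquet and Shalika \cite{JS}. In half-integral weight, apart from the two exceptions, we are in case (b) with $s_0 > k$, where the Euler product converges absolutely by Deligne's bound.
\end{proof}

In weight $3/2$ we choose the character by a first moment argument of a well-known kind (compare \cite{St}). Let $X^*$ be the set of $\chi \in X$ with $\chi(p) \ne \pm 1$ for all $p \mid N$.

\begin{lem}\label{lem:moment} Let $F$ be a newform of weight $2$ with trivial character. For every sufficiently large prime $\ell$ there is a character $\chi \in X^*$ with $L(F \otimes \chi,1) \ne 0$.
\end{lem}
\begin{proof} The form $F^* = \sum_{d | N} \mu(d)d^2F(d^2\tau) = \sum a_nq^n$ has $a_1 = 1$ and lies in some $S_2(\Gamma_0(N'))$. It satisfies
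$$L(F^* \otimes \chi,1) = L(F \otimes \chi,1) \prod_{p | N}(1-\chi(p)^2).$$
So it is enough to show that $\sum_{\chi \in X} L(F^* \otimes \chi,1) \ne 0$. Let $\sum b_nq^n$ be the image of $F^*$ under the Fricke involution, and assume $\ell \nmid N'$. Splitting the Mellin integral at $y = \ell^{-3/2}$ gives
$$L(F^* \otimes \chi,1) = \sum_n \frac{a_n\chi(n)}{n} \exp\Big( -\frac{2\pi n}{\ell^{3/2}} \Big) - \frac{\chi(N')G(\chi)^2}{\ell} \sum_n \frac{b_n\overline{\chi}(n)}{n} \exp\Big( -\frac{2\pi n}{N'\ell^{1/2}} \Big).$$
Apply $\frac{2}{\ell-1}\sum_{\chi \in X}$, and recall that $X$ contains all but at most two of the characters of one parity. The average of $\chi(n)$ is $1_{n \equiv 1} \pm 1_{n \equiv -1} + O(1/\ell)$. For $\ell \nmid n$, the average of $\chi(N')G(\chi)^2\overline{\chi}(n)$ is a sum or difference of two Kloosterman sums plus $O(1)$, so it is $O(\ell^{1/2})$ by Weil's bound. Since $a_n,b_n = O(n^{1/2+\varepsilon})$, the term $n=1$ of the first sum dominates. The average of the $L$-values is $1 + O(\ell^{-1/4+\varepsilon})$.
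\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:span}] Let $f$ be orthogonal to all $R^{(a)}_{k,m,\beta}$ with $m \le k/12$. Since $R^{\chi}_{k,m,\beta} = \sum_a \chi(a)R^{(a)}_{k,m,\beta}$, we have $L_{m,\beta}(f,\chi,2k-2) = 0$ for these indices and all $\chi \in X$. For $\chi \in X^*$, Proposition \ref{prop:bound} applies with $P=1$ and gives the same at all indices. By Lemma \ref{lem:vanish}, it suffices to find for each $t$ some $\chi \in X^*$ such that $\mathcal{L}_t(\chi,s)$ has no zero at $2k-2$.

The set $X^*$ is not empty. Indeed, each parity contains a character with kernel inside $\{\pm 1\}$, and for such a character $\chi(p) = \pm 1$ would imply $\ell \mid p^4-1$. If $k \ge 2$ then any $\chi \in X^*$ will do. If $k=3/2$, we apply Lemma \ref{lem:moment} to the finitely many newforms in case (b). In case (c) any $\chi \in X^*$ will do again. There $\chi\psi$ is odd, so $L(1,\chi\psi)L(0,\chi\psi) \ne 0$, and the factors $1-\chi\psi(p)$ for $p \mid N$ are nonzero.
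\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:W}] The first claim is Proposition \ref{prop:bound} in type (I), and the claim for $k \ge 3$ follows from Lemma \ref{lem:vanish}. Let $k=5/2$. By the same lemma, a form orthogonal to all $R_{5/2,m,\beta}$ lies in the sum of the eigenspaces with $L(F,2) = 0$.

Conversely, let $f$ belong to such an eigenspace. The operators $U_p$ with $p \mid N$ commute with $\mathcal{A}(s)$, so \eqref{eq:product} gives
$$L(f,1,s) = L^{(N)}(F,s) \, \mathcal{A}(s) \sum_{d | N^{\infty}} d^{-s}U_df.$$
All Shimura lifts of the $g_{\gamma}$ are cusp forms of weight $4$ \cite{Ci}. By Deligne's bound, $c(d^2m,d\beta) = O(d^{3/2+\varepsilon})$ for each fixed index, so the sum over $d$ converges for $\mathrm{re}(s) > 3/2$. As $\mathcal{A}(s)$ is regular at $s=2$, we obtain $L(f,1,2) = 0$. The theorem follows by taking orthogonal complements.
\end{proof}

\begin{rem} The proof of Lemma \ref{lem:vanish} applies unchanged to the symmetric weight $k=2$ with $\chi = 1$ and $s_0 = 2$. So the cuspidal parts of the Poincar\'e square series of weight two span $S_2(\rho^*)$, which was left open in \cite{W2}.
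\end{rem}

\begin{ex}\label{ex:jacobi} Let $A = \Z/2n\Z$ with $Q(x) = x^2/4n$. Then $S_{5/2}(\rho^*)$ is the space of Jacobi cusp forms of weight $3$ and index $n$, and $\mathcal{T}_p$ is the Hecke operator of \cite{EZ}. By Skoruppa and Zagier \cite{SZ}, every associated newform has sign $-1$ in its functional equation. Hence all $R_{5/2,m,\beta}$ vanish, for every $n$. For $n=13$ the space is nonzero, and this is the example suggested at the end of section 4 of \cite{W}.
\end{ex}

\begin{ex}\label{ex:sharp1} Let $A_0 = \Z/3\Z$ with $Q(x) = -x^2/3$, and let $k \equiv 4 \bmod 12$. In type (I) we have $P=1$. The map $f \mapsto g_{s_0}$ in the proof of Proposition \ref{prop:bound} is then an injective endomorphism of $S_k(\rho^*)$, so it is bijective. The preimage of $\eta^{2k}(\fe_1-\fe_{-1})$ is orthogonal to all $R_{k,m,\beta}$ with $m < k/12$. So the bound in Theorem \ref{thm:W} is attained.
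\end{ex}

\begin{ex}\label{ex:sharp2} Let $k \ge 4$ be even and let $p \equiv 1 \bmod 3$ be prime. Take $A = A_0 \oplus H$, where $H$ is the sum of $k-1$ copies of $(\Z/p\Z)^2$ with the form $x_1x_2/p$. Theorem \ref{thm:W} gives the bound $k(p+1)/12$. We claim that if the $R_{k,m,\beta}$ with $m \le B$ span, then
$$B \ge (k-1)p/12 - O(1)$$
with an absolute implied constant.

Let $v$ be the character of $\eta^8$. It factors through $\mathrm{SL}_2(\mathbb{F}_3)$, so it extends to integral matrices of determinant $p$, and we include it in the slash operator. For $h = \sum a(n)q^n \in S_k(\Gamma_0(p),v)$ write $h|S = \sum b(n)q^n$. The trace of $h|\begin{psmallmatrix} 0 & -1 \\ p & 0 \end{psmallmatrix}$ to level one is
$$\sum_n \big( p^{k/2}b(n) + p^{1-k/2}a(p^2n) \big) q^{pn}.$$
By the Riemann--Roch theorem, the forms $h$ for which this vanishes make up a space of dimension at least $(k-1)p/12 - O(1)$. For such $h$ put $\tilde h = h \cdot (\fe_1-\fe_{-1}) \otimes \fe_0$, and let $f = \tilde h + \sum_{j \bmod p} \tilde h|_k ST^j \in S_k(\rho^*)$. Its coefficient at an index $(n,(1,x))$ with $x \in H$ is
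$$1_{x=0}\, a(n) + p^{2-k}b(n) = 1_{x=0}\, a(n) - p^{3-2k}a(p^2n).$$
Comparing $x=0$ with a nonzero isotropic $x$ shows that $h \mapsto f$ is injective. Moreover $f = (1-p^{3-2k}U_p)\tilde h$, so $L(f,1,2k-3) = \sum_{p \nmid \lambda} \lambda^{3-2k}U_{\lambda}\tilde h$, which converges absolutely. This is supported on the indices with $\beta = (\pm 1,0)$. Up to sign there are at most $B+1$ such indices with $m \le B$, and the claim follows.
\end{ex}

\section{Weight one}

For $k=1$ the factor $\Gamma(k-1)$ is infinite. In view of \eqref{eq:unfold}, the twisted series must then be defined by the limit in the following proposition.

\begin{prop} Let $A = (\Z/n\Z)^4$ with $n = 1152$ and $Q(x) = (x_1x_2+x_3x_4)/n$, so that $k=1$ is antisymmetric. Let $\chi$ be an odd character modulo a prime $\ell \ge 5$ with $\chi(2),\chi(3) \ne \pm 1$. There is no family of forms $R_{m,\beta} \in S_1(\rho^*)$ with algebraic coefficients such that
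$$(f,R_{m,\beta}) = \lim_{s \to 0} 2\,\Gamma(s) L_{m,\beta}(f,\chi,2s)$$
for all $f \in S_1(\rho^*)$ and all indices.
\end{prop}

We use two results from transcendence theory. By Baker's theorem \cite{Ba}, logarithms of algebraic numbers that are linearly independent over $\Q$ are so over $\overline{\Q}$. Roy's strong six exponentials theorem \cite{Ro} concerns a $2 \times 3$ matrix whose entries are $\overline{\Q}$-linear combinations of such logarithms. It says that if the rows are linearly independent over $\overline{\Q}$, and so are the columns, then the matrix has rank two.

\begin{proof} The newforms $F_2 = \eta(8\tau)\eta(16\tau)$ and $F_3 = \eta(12\tau)^2$ have weight one and levels $128$ and $144$. For $d \in \{2,3\}$, $F_d$ is a Hecke theta series for each of the three quadratic subfields of $\Q(i,\sqrt d)$ (see \cite{Ko}). So $\Ad F_d = \chi_{-4} \oplus \chi_{-d} \oplus \chi_d$.

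A partial Fourier transform identifies $\rho^*$ with the permutation representation on $2 \times 2$ matrices over $\Z/n\Z$, which contains the regular representation of $\mathrm{SL}_2(\Z/n\Z)$. Hence $F_d$ is a linear combination of the components of some form in $S_1(\rho^*)$. By \eqref{eq:scalar}, there is a nonzero eigenspace with $\mathcal{L}_t(\chi,s) = L^{(N)}(s,\Ad F_d \otimes \chi)$. Its eigenvalues are rational, so it contains some $f \ne 0$ with rational coefficients. Choose an index with $c(m,\beta) \ne 0$ and $m$ minimal. The value of \eqref{eq:product} at this index is
$$c(m,\beta) \, \frac{L^{(N)}(s,\chi\chi_{-4}) L^{(N)}(s,\chi\chi_{-d}) L^{(N)}(s,\chi\chi_d)}{L^{(N)}(2s,\chi^2)} \prod_{p | m, \; p \nmid N} (1+\chi(p)p^{-s})^{-1}.$$
The removed Euler factors at $2$ and $3$ are finite and nonzero at $s=0$. The character $\chi\chi_d$ is odd, so its $L$-value at $0$ is a nonzero algebraic number. The other three $L$-functions have simple zeros at $0$.

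Suppose that the family exists. Replace $s$ by $2s$ in this expression, multiply by $\Gamma(s)$ and let $s \to 0$. By \eqref{eq:product} the limit is $(f,R)$ for a form $R$ with algebraic coefficients. In particular it is finite, so the last product has no pole. Writing $[\xi] = L'(0,\xi)$, we get
$$(f,R) \in \overline{\Q}^{\times} \cdot [\chi\chi_{-4}][\chi\chi_{-d}]/[\chi^2].$$

On the other hand, $(f,R)$ is a rational multiple of the residue at $s=1$ of the Rankin--Selberg series of $f$ and $R$. Write the components of $f(N\tau)$ and $R(N\tau)$ as algebraic linear combinations of forms $F'(j\tau)$ with $F'$ a newform and $j \mid N^2$. Only pairs with the same $F'$ contribute, and those $F'$ that occur in $f$ have the same partial adjoint $L$-function as $F_d$. The series of such a pair is $\zeta^{(N)}(s)L^{(N)}(s,\Ad F_d)/\zeta^{(N)}(2s)$ times a rational function of $2^{-s}$ and $3^{-s}$, which has algebraic coefficients and is regular at $s=1$. Therefore
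$$(f,R) \in \overline{\Q} \cdot \pi^{-2}L(1,\chi_{-4})L(1,\chi_{-d})L(1,\chi_d) = \overline{\Q} \cdot [\chi_d].$$
Comparing the two expressions for $d=2$ and $d=3$, we find $\alpha_2,\alpha_3 \in \overline{\Q}^{\times}$ such that
$$\begin{pmatrix} [\chi\chi_{-4}] & \alpha_2[\chi_2] & \alpha_3[\chi_3] \\ {[\chi^2]} & [\chi\chi_{-2}] & [\chi\chi_{-3}] \end{pmatrix}$$
has rank one.

The six characters here are even, primitive and nontrivial, with distinct conductors. For such a character $\xi$ of conductor $j$,
$$0 \ne [\xi] = -\frac14 \sum_{a \in (\Z/j\Z)^{\times}} \xi(a) \log|1-\ee(a/j)|^2.$$
Let $E$ be the group of totally positive elements in the maximal real subfield of $\Q(\ee(1/24\ell))$. The formula shows that $[\xi]$ is the image of a vector in the $\overline{\xi}$-eigenspace of the Galois group under $\log : \overline{\Q} \otimes_{\Z} E \to \C$. This map is injective by Baker's theorem. So the six entries are linearly independent over $\overline{\Q}$, which contradicts Roy's theorem.
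\end{proof}

\end{document}
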